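\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Km}{\mathrm{Km}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Nikulin configurations and nilpotent fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Nikulin configurations on a K3 surface define a bidouble cover, which is a Lagrangian surface in the product of the two associated abelian surfaces. Bogomolov and Tschinkel introduced these surfaces in their search for fundamental groups with a non-trivial nilpotent tower. We show that on every Kummer surface, any two Kummer structures are represented by infinitely many pairs of configurations for which the whole fundamental group is nilpotent and non-abelian, and we determine this group. The proof rests on a product theorem for complements of curves on elliptic K3 surfaces.
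\end{abstract}

\maketitle

\section{Introduction}

Our surfaces are complex and projective. Let $B$ be an abelian surface and let $\tilde B$ be its blow-up at the $2$-torsion points. The quotient $\Km(B)=\tilde B/[-1]$ is a K3 surface, and the branch locus of $\tilde B\to\Km(B)$ consists of $16$ disjoint smooth rational curves. Such a set of curves is called a \emph{Nikulin configuration}. By \cite{N1}, each of them comes from an abelian surface, called its \emph{Kummer structure}. Shioda \cite{Sh} asked whether a K3 surface can carry several Kummer structures. Gritsenko and Hulek \cite{GH} showed that it can, and Hosono, Lian, Oguiso and Yau \cite{HLOY} counted the structures. Roulleau and Sarti \cite{RS1,RS2} then exhibited the curves of inequivalent configurations.

This paper is about the relative position of two configurations $\cC=\sum A_i$ and $\cC'=\sum A_i'$ on a K3 surface $X$. Let $B,B'$ be their Kummer structures. When $\cC$ and $\cC'$ have no common curve, we put
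\[
S(\cC,\cC')=\tilde B\times_X\tilde B'.
\]
The $2$-form of $X$ induces forms $\omega,\omega'$ on $B,B'$. The surface $S(\cC,\cC')$ maps birationally onto a subvariety of $B\times B'$ which is Lagrangian for $\omega-\omega'$. This construction is due to Bogomolov and Tschinkel \cite{BT}. Their motivation \cite[Problem 1.1]{BT} was to find surfaces whose fundamental group has a non-trivial nilpotent tower. It leads to the following question:

\smallskip
\emph{What is the fundamental group of $S(\cC,\cC')$, and can it be nilpotent?}
\smallskip

Non-abelian nilpotent K\"ahler groups are hard to come by. The classical examples are those of Sommese and Van de Ven \cite{SV}, Campana \cite{Ca}, and Carlson and Toledo \cite{CT}. They come from Lefschetz theorems, and the kernel of the cup product $\wedge^2H^1\to H^2$ is of type $(1,1)$ for them. Nilpotent groups also appear for Galois closures of generic projections \cite{ATV,Li}. For a Lagrangian surface the kernel contains a holomorphic form. Further such surfaces were found in \cite{Sc,BPS,GM}, and those attached to the configurations of Roulleau and Sarti are studied in \cite[Section 4]{RS1}; see also \cite[Section 5]{AC}. However, the cup product only gives information on the nilpotent quotients of the fundamental group. To our knowledge, the group itself was not known to be nilpotent for any surface $S(\cC,\cC')$.

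Let us describe the answer. Put $\Lambda=H_1(B,\ZZ)$ and let
\[
\varphi:\wedge^2\Lambda=H_2(B\setminus B[2],\ZZ)\to H_2(X,\ZZ)
\]
be the push-forward. Define $\Lambda',\varphi'$ in the same way, and put
\[
Z=H_2(X,\ZZ)/\langle A_1,\dots,A_{16},A_1',\dots,A_{16}'\rangle .
\]
A central extension of a free abelian group is determined by its commutator map. We denote by $\cN(\cC,\cC')$ the central extension of $\Lambda\oplus\Lambda'$ by $Z$ with commutator
\begin{equation}\label{eq:comm}
[(a,a'),(b,b')]=\varphi(a\wedge b)-\varphi'(a'\wedge b').
\end{equation}
An \emph{elliptic fibration} is not required to have a section. Its \emph{translations} are the automorphisms of $X$ given by the sections of the Jacobian fibration. A curve is \emph{horizontal} if none of its components lies in a fibre.

\begin{thm}\label{thm:main}
Let $X$ be any Kummer surface and let $\cC,\cC'$ be any two Nikulin configurations on $X$, possibly equal.\\
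a) There is a non-isotrivial elliptic fibration on $X$ for which $\cC$ and $\cC'$ are horizontal, and which has a translation $\tau$ of infinite order.\\
b) For every such $\tau$ and every large enough $n$, one has
\[
\pi_1\big(S(\cC,\tau^n\cC')\big)\simeq\cN(\cC,\tau^n\cC').
\]
\end{thm}

These surfaces are of general type and their invariants are unbounded. Their fundamental groups are nilpotent of class $2$ and not virtually abelian, with $b_1=8$. When the Picard number of $X$ is $17$, the centre has rank $5$ (see Remark \ref{rem:inv}). Since $\tau^n\cC'$ and $\cC'$ give the same Kummer structure, we obtain such Lagrangian surfaces in $B\times B'$ whenever $\Km(B)\simeq\Km(B')$. Some condition on the pair is necessary: the nodes and the tropes of a Kummer quartic give a group which is virtually a product of two surface groups.

The method applies to other curves as well. It gives the following analogue of the product theorem of Oka and Sakamoto \cite{OS} for affine plane curves.

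\begin{thm}\label{thm:product}
Let $\tau$ be a translation of infinite order of an elliptic K3 surface $X$. Let $D_1,D_2$ be horizontal curves which avoid the nodes of some fibre of type $I_m$, $m\geq1$. For $n$ large, $\pi_1(X\setminus(D_1\cup\tau^nD_2))$ is a central extension of $\pi_1(X\setminus D_1)\times\pi_1(X\setminus D_2)$ by the cokernel of
\[
\pi_2(X\setminus D_1)\oplus\pi_2(X\setminus\tau^nD_2)\to H_2(X,\ZZ).
\]
\end{thm}

The groups of Theorem \ref{thm:main} remember the geometry they come from (Proposition \ref{prop:rigid}): \emph{if $X$ has Picard number at most $19$, then the Albanese image of every compact K\"ahler manifold with the same fundamental group is a Lagrangian surface in a four-dimensional torus.} In particular these groups cannot be realized with a kernel of type $(1,1)$.

Here is the idea of the proof. In the plane one can move one curve continuously with respect to the other, whereas the curves $A_i,A_i'$ are rigid. But over a small disc of the base, $\tau^nD_2$ travels many times around the fibre while $D_1$ hardly moves. This twisting is measured by the Betti map \cite{ACZ}. It was used in dynamics by Cantat \cite{Can}, and for transversality questions by Ulmer and Urz\'ua \cite{UU}. Here it shows that any given meridians of the two curves commute once $n$ is large. The main difficulty is that infinitely many such relations are needed for a single $n$. We reduce to finitely many by carrying relations out of a singular fibre.

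Section 2 contains the proofs of Theorem \ref{thm:main} b) and Theorem \ref{thm:product}. Section 3 contains the application to K\"ahler manifolds and what we can say about other pairs of configurations. Theorem \ref{thm:main} a) is proved in the Appendix.

\section{Computation of the fundamental groups}

\subsection{Preliminaries: translations of an elliptic fibration}

Let $\pi:X\to\PP^1$ be a non-isotrivial elliptic fibration on a K3 surface, with fibres $X_t$ and fibre class $F$. Its monodromy group has finite index in $SL_2(\ZZ)$. Let $\tau$ be a translation of infinite order, and let $D_1,D_2$ be reduced horizontal curves. No power of $\tau$ preserves a horizontal curve, so $D_1$ and $\tau^nD_2$ have no common component for $n$ large.

\begin{lem}\label{lem:growth}
If $x,y\in\NS(X)$ satisfy $xF>0$ and $yF>0$, then $x\cdot\tau^ny\to\infty$.
\end{lem}

\begin{proof}
Some power $\tau^k$ acts trivially on the definite lattice $F^\perp/\ZZ F$. It has infinite order, so it acts non-trivially on $\NS(X)$. Hence it has the form $y\mapsto y+(yF)v-(yv+\frac12(yF)v^2)F$, with $v\in F^\perp\otimes\QQ$ and $v^2<0$. Therefore $x\cdot\tau^{kl+j}y=-\frac12l^2v^2(xF)(yF)+O(l)$.
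\end{proof}

\subsubsection{The Betti map}

Over a simply connected family of smooth fibres, write $X_t=\CC/(\ZZ+\ZZ\varpi(t))$. Then $\tau$ is the translation by a holomorphic function $\xi=\beta_1+\beta_2\varpi$, with $\beta=(\beta_1,\beta_2)$ real. The basis $(1,\varpi)$ identifies each fibre with $\mathbb T=\RR^2/\ZZ^2$, and $\tau(t,x)=(t,x+\beta(t))$. The following fact is well known.

\begin{lem}\label{lem:betti}
The differential $d\beta$ is invertible outside a discrete set.
\end{lem}

\begin{proof}
One has $d\beta_1+\varpi\,d\beta_2=(\xi'-\beta_2\varpi')dt$, so at each point $d\beta$ is invertible or zero. If its zero set is not discrete, it contains a real analytic arc. On this arc $\beta$ is a constant $(c_1,c_2)$, hence $\xi=c_1+c_2\varpi$ identically. The point $(c_1,c_2)\in\mathbb T$ is then fixed by the monodromy group, so it is torsion. This contradicts the hypothesis on $\tau$.
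\end{proof}

\subsubsection{The neighbourhood of a pole of the $j$-invariant}\label{sss:tate}

Fix a pole $t_\infty$ of the $j$-invariant. After a local base change, the relatively minimal model has a central fibre of type $I_m$, and $D_1,D_2$ split into sections. We use Kodaira's description of this model \cite[Chapter V, Section 9]{BHPV}. For a suitable coordinate $s=e^{-w}$ on the new base, with $\re w>r_0$, the smooth fibres are
\[
\CC/(2\pi i\ZZ+mw\ZZ).
\]
Let $u$ be the coordinate on $\CC$. Each section has the form $u=kw+a(s)$, with $k\in\ZZ$ and $a$ holomorphic near $s=0$. For each $k\in\ZZ$, the functions $e^{kw-u}$ and $e^{u-(k+1)w}$ are local coordinates at a node of the central fibre. The translation is
\begin{equation}\label{eq:tau}
\tau:u\mapsto u+k_0w+g(s),
\end{equation}
with $g$ holomorphic near $0$. If $\tau$ is replaced by $\tau^m$, one can take $k_0=0$.

\begin{lem}\label{lem:circle}
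Let $\vartheta$ be an irrational real number. When $\re w\to\infty$, the images in $X$ of the circles $\{\re u=\vartheta\re w\}$ converge to a single point of $X_{t_\infty}$. This point is a critical point of $\pi$.
\end{lem}

\begin{proof}
Let $k<\vartheta<k+1$. On the circle, the two coordinates above have absolute values $|s|^{\vartheta-k}$ and $|s|^{k+1-\vartheta}$. Near the node, the meromorphic map to $X\subset\PP^d$ is given by $d+1$ convergent power series in these coordinates. Since $\vartheta$ is irrational, distinct monomials decay at distinct rates. So one of the monomials which occur dominates all the others, and its vector of coefficients is the limit. Near a non-critical point of $\pi$ the fibres are discs, whereas our circles are not contractible in their fibres.
\end{proof}

\subsection{The general problem}

Let $D_1,D_2$ be any two curves without common component on a K3 surface $X$. We put
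\[
V_i=X\setminus D_i,\qquad U=V_1\cap V_2,\qquad G=\pi_1(U),\qquad H=H_2(X,\ZZ).
\]
We denote by $N_i\subset G$ the normal subgroup generated by the meridians of $D_i$. The \emph{local group} at $x\in X$ is the fundamental group of the intersection of $U$ with a small ball around $x$.

\subsubsection{The quotient by $[N_1,N_2]$}

Let $P\to X$ be the principal bundle under the torus $(H\otimes\RR)/H$ whose connecting map $\pi_2(X)=H\to H$ is the identity. Then $\pi_1(P)=\pi_2(P)=0$. The groups $\hat G_i=\pi_1(P|_{V_i})$ fit into exact sequences
\[
\pi_2(V_i)\to H\to\hat G_i\to\pi_1(V_i)\to1,
\]
in which the image of $H$ is central. The next statement is a form of a theorem of Guti\'errez--Ratcliffe and Brown \cite{GR,Br}. We include a proof.

\begin{prop}\label{prop:central}
The group $G/[N_1,N_2]$ is the quotient of $\hat G_1\times\hat G_2$ by the diagonal image of $H$. In particular it is a central extension of $\pi_1(V_1)\times\pi_1(V_2)$ by the cokernel of $\pi_2(V_1)\oplus\pi_2(V_2)\to H$.
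\end{prop}

\begin{proof}
Let $\hat G=\pi_1(P|_U)$ and let $\hat N_i$ be generated by the meridians of $P|_{D_i}$. Then $\hat G/\hat N_2=\hat G_1$ and $\hat G/\hat N_1=\hat G_2$. Moreover $\hat N_1\hat N_2=\hat G$, because $\pi_1(P)=1$. Thus $\bar G=\hat G/[\hat N_1,\hat N_2]$ maps onto $\hat G_1\times\hat G_2$ with a central kernel $J$. There is an exact sequence
\[
H_2(\bar G)\to H_2(\hat G_1\times\hat G_2)\to J\to H_1(\bar G)\to H_1(\hat G_1\times\hat G_2).
\]
The union of $P|_{V_1}$ and $P|_{V_2}$ is the complement of a submanifold of real codimension $4$ in $P$, so its groups $H_1$ and $H_2$ vanish. By the Mayer--Vietoris sequence, the last arrow above is bijective, and $H_2(P|_U)$ maps onto $H_2(P|_{V_1})\oplus H_2(P|_{V_2})$. By Hopf's theorem, $H_2(\bar G)$ maps onto $H_2(\hat G_1)\oplus H_2(\hat G_2)$.

The remaining K\"unneth summand is $H_1(\hat G_1)\otimes H_1(\hat G_2)$. It is generated by the tori of the commuting pairs $(g_1,1),(1,g_2)$. These pairs lift to $\hat N_1$ and $\hat N_2$, hence to commuting pairs in $\bar G$. So the first arrow is onto and $J=0$. It remains to note that $G$ is the quotient of $\hat G$ by the image of $H$.
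\end{proof}

\subsubsection{The bidouble cover}

Now take $D_1=\cC$ and $D_2=\cC'$, and let $S=S(\cC,\cC')$. Over a point where the two configurations have intersection number $k$, the surface $S$ has local equations $v^2=y$, $v'^2=y-x^k$. Thus $S$ is normal, with at worst singularities of type $A_{k-1}$, and it has the same fundamental group as its resolution. Its canonical class is the pull-back of $\frac12(\cC+\cC')$, so that $K_S^2=2\,\cC\cC'-64$.

The local group at a point of $\cC\cap\cC'$ is generated by a meridian $\mu$ of $\cC$ and a meridian $\mu'$ of $\cC'$. Let $\Gamma$ be the quotient of $G$ by the squares of all meridians and by these local commutators $[\mu,\mu']$. \emph{The image of each local group in $\Gamma$ is killed by $2$.}

A covering of $S|_U$ extends to a covering of the normal surface $S$ if and only if it is trivial near each point of $S\setminus S|_U$. The relations that we added normally generate the fundamental groups of these punctured neighbourhoods. Therefore
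\[
\pi_1(S)=\ker\big(\Gamma\to(\ZZ/2\ZZ)^2\big).
\]

\begin{cor}\label{cor:quotient}
There is a surjection $\pi_1(S)\to\cN(\cC,\cC')$ whose kernel is the image of $[N_1,N_2]$ in $\Gamma$.
\end{cor}

\begin{proof}
The universal cover of $V_1=(B\setminus B[2])/[-1]$ is the complement of a discrete subset of $\CC^2$. Thus $\pi_2(V_1)=0$, and $\hat G_1$ is a central extension of $\Lambda\rtimes\{\pm1\}$ by $H$. The commutator of two lifts of $a,b\in\Lambda$ is the value of the characteristic class of $P$ on the torus spanned by $a$ and $b$. Up to a universal sign, it is $\varphi(a\wedge b)$.

Restrict $P$ to the boundary of a tubular neighbourhood of $A_i$. One gets a torus bundle over the sphere $A_i$ with characteristic class $(-2,A_i)\in\ZZ\oplus H$. Hence the square of a meridian of $A_i$ equals $\pm A_i\in H$ in $\hat G_1$. The same statements hold for $\hat G_2$.

By Proposition \ref{prop:central}, the quotient of $\Gamma$ by the image of $[N_1,N_2]$ is therefore a central extension of $(\Lambda\rtimes\{\pm1\})\times(\Lambda'\rtimes\{\pm1\})$ by $Z$. Here $H\times H$ maps to $Z$ by the difference. The preimage of $\Lambda\times\Lambda'$ has commutator \eqref{eq:comm}.
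\end{proof}

\subsubsection{The commutation statement}

We return to the notation of Subsection 2.1. It remains to prove the following result.

\begin{thm}\label{thm:commute}
Let $U_n=X\setminus(D_1\cup\tau^nD_2)$ and let $\Gamma_n$ be a quotient of $\pi_1(U_n)$. Suppose that there is an integer $e\geq1$ with the following property: for all large $n$ and every critical point of $\pi$ on $X_{t_\infty}$, the image in $\Gamma_n$ of the local group of $U_n$ is killed by $e$. Then for $n$ large, every meridian of $D_1$ commutes in $\Gamma_n$ with every meridian of $\tau^nD_2$.
\end{thm}

It is enough to treat the triples $(\tau^m,D_1,\tau^jD_2)$ for $0\leq j<m$. So we assume that $k_0=0$ in \eqref{eq:tau}.

We argue by contradiction, and fix a non-principal ultrafilter containing the set of $n$ for which the conclusion fails. Until the end of the proof, limits in $n$ and the words \emph{almost all $n$} refer to this ultrafilter. This only serves to avoid repeated extraction of subsequences.

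\subsection{Near a general fibre: the surface $U_n$ looks like a product}

Let $\Omega_0\subset\PP^1$ be the set of points over which the fibre is smooth, each of $D_1,D_2$ is \'etale, and $d\beta$ is invertible. By Lemma \ref{lem:betti}, $\Omega_0$ is connected and its loops give the whole monodromy group. Let $\Omega$ be its universal cover. The pull-back of $X$ to $\Omega$ is $\Omega\times\mathbb T$, and $\beta$ is a map $\Omega\to\RR^2$.

Since $\Omega$ is contractible, there are smooth families $h_i(t)$ of diffeomorphisms of $\RR^2$, commuting with $\ZZ^2$, such that $h_i(t)$ maps a fixed open set $O_i$ onto the preimage of $X_t\setminus D_i$. The set $O_i$ is the complement of a periodic discrete subset of $\RR^2$. We put
\[
\Pi_i=\pi_1(O_i/\ZZ^2),\qquad K_i=\pi_1(O_i)=\ker(\Pi_i\to\ZZ^2),\qquad Y=(O_1\times O_2)/\ZZ^2,
\]
where $\ZZ^2$ acts diagonally. Then $\pi_1(Y)$ is the fibre product $\Pi_1\times_{\ZZ^2}\Pi_2$.

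Let $Y_R\subset Y$ be the set of pairs $(p,q)$ with $|p-q|<R$ for the supremum norm. It is connected. It is the complement of a subpolyhedron in a compact polyhedron, so $\pi_1(Y_R)$ is finitely generated.

Consider the $\ZZ^2$-equivariant map
\[
\Psi_n:\Omega\times\RR^2\to\RR^2\times\RR^2,\qquad
(t,x)\mapsto\big(h_1(t)^{-1}(x),\ h_2(t)^{-1}(x-n\beta(t))\big).
\]
A point lies over $U_n$ if and only if its image lies in $O_1\times O_2$.

\begin{lem}\label{lem:inverse}
Let $t_0$ range over a compact subset of $\Omega$. There is $\varepsilon>0$ such that, for each $R$ and all large $n$, the following holds. If $|p-q-n\beta(t_0)|\leq R$, then $(p,q)$ has a unique preimage $(t,x)$ with $t$ in the $\varepsilon$-neighbourhood of $t_0$. The distance from $t$ to $t_0$ is $O(1/n)$, and $\Psi_n$ is a local diffeomorphism at $(t,x)$.
\end{lem}

\begin{proof}
We use $\beta$ as a coordinate on a neighbourhood of $t_0$ of uniform size. The equations to solve are $x=h_1(t)(p)$ and
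\[
\beta(t)=\tfrac1n\big(p-q+\eta(t,p,q)\big),\qquad \eta=(h_1(t)(p)-p)-(h_2(t)(q)-q).
\]
The function $\eta$ is periodic in $p$ and in $q$, so it is bounded together with its derivatives. The right-hand side is thus a contraction in $\beta(t)$, with values within $O(1/n)$ of $\beta(t_0)$. The fixed point theorem and the implicit function theorem give the result.
\end{proof}

Fix $t_0\in\Omega$ and choose $\lambda_n(t_0)\in\ZZ^2$ at distance at most $1$ from $n\beta(t_0)$. The formula $(p,q)\mapsto\Psi_n^{-1}(p+\lambda_n(t_0),q)$ defines, for each $R$ and all large $n$, a map
\[
\sigma_n:Y_R\to U_n.
\]
These maps are compatible when $R$ grows. They send small loops around the punctures of the first factor to meridians of $D_1$, and those of the second factor to meridians of $\tau^nD_2$. All components of the two curves occur in this way.

\begin{lem}\label{lem:onto}
For $R$ large enough, $\sigma_n$ induces a surjection $\pi_1(Y_R)\to\pi_1(U_n)$ for all large $n$.
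\end{lem}

\begin{proof}
An elliptic K3 surface has no multiple fibre, so each fibre of $U_n\to\PP^1$ has a reduced component. By \cite[Lemma 1.5]{No}, the fundamental group of a general fibre maps onto $\pi_1(U_n)$. Choose such a fibre over a point $t_n$ near $t_0$ with $|\beta(t_n)-\beta(t_0)|\leq1/n$. On it, $(p,q)=\Psi_n(t_n,x)$ satisfies $|p-q-\lambda_n(t_0)|\leq2+\sup|\eta|$. So the inclusion of this fibre factors through $\sigma_n$.
\end{proof}

Let $\cR(t_0)\subset\pi_1(Y)$ be the set of classes $y$ such that $\sigma_n(y)$ is trivial in $\Gamma_n$ for almost all $n$. Every loop and every homotopy lies in some $Y_R$, so $\cR(t_0)$ is a well-defined normal subgroup. We put
\[
M=\{\gamma\in K_2\mid(1,\gamma)\in\cR(t_0)\}.
\]
This is a normal subgroup of $\Pi_2$, because $\pi_1(Y)\to\Pi_2$ is onto.

\begin{lem}\label{lem:transport}
The group $M$ does not depend on $t_0\in\Omega$.
\end{lem}

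\begin{proof}
Let $\gamma$ be a loop in $O_2$, let $p_0\in O_1$, and let $(t_v)_{v\in[0,1]}$ be a path in $\Omega$. The complement of $O_1$ is discrete. So there is a path $p_n(v)$ in $O_1$ from $p_0+\lambda_n(t_0)$ to $p_0+\lambda_n(t_1)$ such that $|p_n(v)-n\beta(t_v)|$ is bounded independently of $n$ and $v$. By Lemma \ref{lem:inverse}, the loops $\Psi_n^{-1}(p_n(v),\gamma)$, taken near $t_v$, exist for $n$ large and vary continuously with $v$. They give a free homotopy in $U_n$ between the loops $\sigma_n(p_0,\gamma)$ attached to $t_0$ and to $t_1$.
\end{proof}

The next lemma will allow us to recognize elements of $\cR(t_0)$.

\begin{lem}\label{lem:recognize}
Let $\ell_n$ be loops in $\Omega\times\mathbb T$ which lie over $U_n$, at distance $O(1/n)$ from the fibre over $t_0$. Suppose that $\ell_n$ converges uniformly to a loop $y_1$ in $X_{t_0}\setminus D_1$, and that $\tau^{-n}\ell_n$ converges uniformly to a loop $y_2$ in $X_{t_0}\setminus D_2$. Then there is a loop $y$ in $Y$, with projections $h_i(t_0)^{-1}(y_i)$, such that $\ell_n$ is freely homotopic to $\sigma_n(y)$ in $U_n$ for almost all $n$.
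\end{lem}

\begin{proof}
The loops $\Psi_n(\ell_n)-(\lambda_n(t_0),0)$ lie in a fixed $Y_R$, and $\sigma_n$ sends them to $\ell_n$. The set $Y_R$ is relatively compact in the covering $(\RR^2\times\RR^2)/\ZZ^2$ of $\mathbb T\times\mathbb T$. The images of these loops in $\mathbb T\times\mathbb T$ converge, so the loops themselves converge to a loop $y$. By hypothesis $y$ lies in $Y$. Almost all of the loops are therefore homotopic to $y$ in $Y_{R+1}$.
\end{proof}

\subsection{Near a singular fibre: the group $K_2/M$ is finitely generated}

Let $\alpha$ be a simple closed curve in $O_2/\ZZ^2$ which is not contractible in $\mathbb T$. Its lifts cut $\RR^2$ into strips. We say that $\alpha$ is \emph{good} if, for each of these strips $\Sigma$, the image of $\pi_1(\Sigma\cap O_2)$ in $K_2/M$ is finitely generated. By van Kampen's theorem, the same is then true for a finite union of consecutive strips.

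\begin{prop}\label{prop:good}
There exist two good curves whose classes in $\ZZ^2$ are linearly independent.
\end{prop}

\begin{proof}
We use the coordinates $(w,u)$ of \ref{sss:tate}, in which $\tau(u)=u+g(s)$. Put $c=\re g(0)$. Changing $u$ into $-u$ if necessary, we assume that $c\geq0$. The preimages of $D_1$ and $D_2$ are unions of sheets
\[
D_1:\ u=kw+a(s),\qquad D_2:\ u=lw+b(s),
\]
where $k,l\in\ZZ$, and where $a,b$ run through a finite set modulo $2\pi i\ZZ$. After increasing $r_0$, the sheets of each $D_i$ are pairwise disjoint, and there are $L,\delta>0$ and $\theta\in\RR$ such that on the half-plane $\re w>r_0$:
\begin{itemize}
\item[i)] $|\re a|<L$ and $|\re b|<L$, and moreover $r_0>4L$;
\item[ii)] $\im a$ and $\im b$ stay at distance at least $\delta$ from $\theta+2\pi\ZZ$;
\item[iii)] $|db/dw|\leq\frac18$.
\end{itemize}
We also fix an irrational number $\vartheta\in(\frac23,\frac34)$.

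In the fibre over $w$, the points of $D_2$ lie in the $m$ disjoint annuli $|\re(u-lw)|\leq L$, where $l\in\ZZ/m\ZZ$. Let $\alpha_l$ be the boundary circle $\re(u-lw)=L$. The group of the punctured annulus is generated by $\alpha_l$ and finitely many meridians $\mu$. We shall find a point $w_*$ over $\Omega_0$ with the following property. For every $t_*\in\Omega$ over the same point of $\Omega_0$, once the fibre is identified with $O_2/\ZZ^2$ by $h_2(t_*)$, one has
\begin{equation}\label{eq:goal}
[\alpha_l^e,\mu]\in M\qquad\text{for all these } l\text{ and }\mu .
\end{equation}

This is enough. Indeed, the group of the punctured strip over the $l$-th annulus is generated by the elements $\alpha_l^j\mu\alpha_l^{-j}$, $j\in\ZZ$. By \eqref{eq:goal}, those with $0\leq j<e$ suffice modulo $M$. Hence $\alpha_0$ is good. When the lift $t_*$ varies, $M$ does not change by Lemma \ref{lem:transport}. But the class of $\alpha_0$ in $\ZZ^2$ describes an orbit of the monodromy group, and such an orbit does not lie on a line.

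\smallskip
\textbf{Case when $c=0$.} The harmonic function $\re g$ vanishes on an arc ending at $s=0$. Lift this arc to the half-plane, and choose on it a point $w_*$ over $\Omega_0$. Along the arc, $\tau$ preserves $\re u$. So by i), the circles $\re u=(l+\vartheta)\re w$ lie in $U_n$ for all $n$. By Lemma \ref{lem:circle} and the hypothesis of Theorem \ref{thm:commute}, their $e$-th powers are trivial in $\Gamma_n$.

On the circle over $w_*$, the maps $\tau^{-n}$ are rotations, and they have a limit. Lemma \ref{lem:recognize} gives an element $y=(y_1,y_2)$ with $y^e\in\cR(t_*)$ and $y_2$ conjugate to $\alpha_l$. After a conjugation we may assume that $y_2=\alpha_l$. Then $(1,[\alpha_l^e,\mu])=[y^e,(1,\mu)]$ lies in $\cR(t_*)$, which is \eqref{eq:goal}.

\smallskip
\textbf{Case when $c>0$.} The annuli of $\tau^nD_2$ now cross those of $D_1$ more and more often on the way to the singular fibre. We shall move the relation along holomorphic discs which avoid $D_1$. Replacing $u$ by $u-lw$, we assume that $l=0$; the point $w_*$ will not depend on $l$.

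Consider the rectangle
\[
\Delta=\{\zeta\in\CC\mid|\re\zeta|\leq L,\ \theta\leq\im\zeta\leq\theta+2\pi(e+1)\}.
\]
We take $L+i\theta$ as base point, and choose the meridians $\mu$ in the part $\im\zeta\leq\theta+2\pi$. Then $[\alpha_0^e,\mu]$ lifts to a loop $\gamma$ in $\Delta$.

Let $W$ be the complement of the sheets $\zeta=b(s)$ in $\{\re w>r_0\}\times\Delta$. By i) and ii), it is a locally trivial fibration over the half-plane. So $\gamma$ defines a class in $\pi_1(W)$, which is represented in each fibre by a commutator of the same form. The map
\[
j_n:W\to X\setminus\tau^nD_2,\qquad(w,\zeta)\mapsto(w,\ u=\zeta+ng(s))
\]
is well defined.

Let $f:\Delta\to\{\re w>r_0\}$ be holomorphic with $|f'|\leq4$. By iii) and the fixed point theorem, its graph meets each of the removed sheets exactly once, transversally. These maps $f$ form a convex set containing the constants. Hence the inclusion of the punctured graph in $W$ is an isomorphism on fundamental groups, and $\gamma$ is represented by a loop $\gamma_f$ on the graph. We call $f$ \emph{admissible} if the image of its graph in $X$ does not meet $D_1$. Along a path of admissible maps, the loops $j_n(\gamma_f)$ are freely homotopic in $U_n$.

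\emph{Let us construct a path of admissible maps.} Choose $\theta_n\in\theta+2\pi\ZZ$ such that $c_n=n\im g(0)-\theta_n$ lies in $[-\pi,\pi]$. Put $g_1(w)=g(e^{-w})-g(0)$. Let $r$ be a large real number, independent of $n$. For $\rho\in[r,2nc]$ put $\kappa=nc/\rho$, so that $\kappa\geq\frac12$. We look for a graph which is mapped into the line
\begin{equation}\label{eq:line}
u=\kappa w+i\theta_n .
\end{equation}
This amounts to the equation
\begin{equation}\label{eq:fixed}
w=\rho+\frac{\zeta+ic_n}{\kappa}+\frac{\rho}{c}\,g_1(w).
\end{equation}
Let $R_1=2(\max_\Delta|\zeta|+\pi)+1$. The functions $g_1$ and $g_1'$ are $O(e^{-\re w})$. So if $r$ is large, then for all $\rho\geq r$ both $\frac\rho c|g_1|$ and $\frac\rho c|g_1'|$ are at most $\frac12$ on the disc $|w-\rho|\leq R_1$. Equation \eqref{eq:fixed} then has a unique solution $w=f_\rho(\zeta)$ in this disc. It is continuous in $\rho$ and holomorphic in $\zeta$, with $|f_\rho'|\leq2/\kappa\leq4$.

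At a common point of \eqref{eq:line} and a sheet of $D_1$, one has
\[
(\kappa-k)w=a(s)-i\theta_n .
\]
The real part of the right-hand side has absolute value less than $L$. Since $\kappa-k$ is real and $|w-\rho|\leq R_1$, the imaginary part has absolute value at most $LR_1/(r-R_1)$. For $r$ large this contradicts ii). So all the $f_\rho$ are admissible. Note that this last argument applies to any real value of $\kappa$.

\emph{Let us prove that $j_n(\gamma_{f_\rho})$ is trivial in $\Gamma_n$ for $n$ large.} It suffices to do this for $\rho=2nc$. When $|w-2nc|\leq R_1$ and $\zeta\in\Delta$, one has $\re u=nc+O(1)=\frac12\re w+O(1)$. So this whole region avoids $D_1$, and $f_{2nc}$ is joined to the constant map $2nc$ by a segment of admissible maps.

For real $w\geq2nc$, the sheets of $D_1$ have $\re u$ within $L$ of $w\ZZ$. Those of $\tau^nD_2$ have $\re u$ within $L+1$ of $nc+w\ZZ$. Thus the circles $\re u=\vartheta w$ lie in $U_n$. By Lemma \ref{lem:circle}, their $e$-th powers are trivial in $\Gamma_n$. For $w=2nc$, there is no puncture between this circle and the circle $\tau^n\alpha_0$. So $(\tau^n\alpha_0)^e$ is trivial in $\Gamma_n$, and so is the commutator $j_n(\gamma)$ in this fibre.

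\emph{Let us pass to the limit for $\rho=r$.} Here $1/\kappa=O(1/n)$. So $f_r=w_*+O(1/n)$ on $\Delta$, where $w_*$ is the solution of $w=r+\frac rcg_1(w)$ in the disc. Distinct values of $r$ give distinct points $w_*$, so we can choose $r$ such that $w_*$ lies over $\Omega_0$.

Draw $\gamma$ in the fibre of $W$ over $w_*$. For $n$ large we can take $\gamma_{f_r}=(f_r(\gamma),\gamma)$. Let $\ell_n$ be its image under $j_n$, lifted near $t_*$. Then $\tau^{-n}\ell_n$ converges to $\gamma$. The loop $\ell_n$ lies on the line \eqref{eq:line}, whose image in $X$ only depends on $\kappa$ modulo $m$. Hence $\ell_n$ converges to a point of the circle $u\in\RR w_*+i\theta$. We saw above that this circle avoids $D_1$. Since $\ell_n$ is trivial in $\Gamma_n$, Lemma \ref{lem:recognize} gives $(1,\gamma)\in\cR(t_*)$. This is \eqref{eq:goal}.
\end{proof}

The next argument is in the spirit of the finiteness criteria of \cite{BNS}.

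\begin{cor}\label{cor:fg}
The group $K_2/M$ is finitely generated.
\end{cor}

\begin{proof}
Let $\alpha,\alpha'$ be given by Proposition \ref{prop:good}, and take the base point on $\alpha'$. Let $\Sigma$ be a finite union of consecutive strips of $\alpha$, whose interior contains the lift of the loop $\alpha'$ at the base point. The translates of $\Sigma$ under the powers of $\alpha'$ cover the plane, and two consecutive translates have a connected intersection. By van Kampen's theorem, $K_2$ is generated by the conjugates of $\pi_1(\Sigma\cap O_2)$ under the powers of $\alpha'$.

Modulo $M$, the group $\pi_1(\Sigma\cap O_2)$ is generated by finitely many loops. These lie in a finite union $\Sigma'$ of consecutive strips of $\alpha'$. Since $\alpha'$ normalizes $\pi_1(\Sigma'\cap O_2)$ and $M$, the group $\pi_1(\Sigma'\cap O_2)$ maps onto $K_2/M$. Its image is finitely generated because $\alpha'$ is good.
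\end{proof}

\subsection{The meridians commute: end of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:commute}]
Fix $t_0\in\Omega$. Choose finite sets $E_1,E_2$ of based loops in $Y$, with classes in $K_1\times1$ and $1\times K_2$ respectively. We require that $E_i$ contains a meridian for each puncture of $O_i/\ZZ^2$. By Corollary \ref{cor:fg}, we can also require that $E_2$ generates $K_2/M$. Take $R$ so large that these loops lie in $Y_R$ and that Lemma \ref{lem:onto} applies. Let $E$ be a finite symmetric generating set of $\pi_1(Y_R)$.

The following finitely many relations hold in $\pi_1(Y)/\cR(t_0)$:
\begin{itemize}
\item[i)] $[\gamma_1,\gamma_2]=1$, for $\gamma_1\in E_1$ and $\gamma_2\in E_2$;
\item[ii)] $y\gamma_2y^{-1}$ equals a certain word in $E_2$, for $y\in E$ and $\gamma_2\in E_2$.
\end{itemize}
So their images under $\sigma_n$ all hold in $\Gamma_n$, for almost all $n$. For such $n$, the subgroup generated by $\sigma_n(E_2)$ is normal, by ii) and Lemma \ref{lem:onto}. Hence it contains all the meridians of $\tau^nD_2$. Its centralizer is normal too, and it contains $\sigma_n(E_1)$ by i). Hence the centralizer contains all the meridians of $D_1$. This contradicts the choice of the ultrafilter.
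\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} b) and of Theorem \ref{thm:product}]
For Theorem \ref{thm:main} b), let $\Gamma_n$ be the group $\Gamma$ of the pair $(\cC,\tau^n\cC')$. Theorem \ref{thm:commute} applies with $e=2$ and any pole $t_\infty$. We conclude by Corollary \ref{cor:quotient}.

For Theorem \ref{thm:product}, let $X_{t_\infty}$ be the given fibre. Since $\tau$ permutes its nodes, they all lie in $U_n$. Theorem \ref{thm:commute} applies with $\Gamma_n=\pi_1(U_n)$ and $e=1$. We conclude by Proposition \ref{prop:central}.
\end{proof}

\begin{rem}\label{rem:inv}
By Lemma \ref{lem:growth}, all the numbers $A_i\cdot\tau^nA_j'$ tend to infinity. So for $n$ large, the canonical class of $S(\cC,\tau^n\cC')$ is nef and big, and its square tends to infinity.

The dual of $Z\otimes\RR$ is the orthogonal complement $\mathcal W$ of the $32$ curves in $H^2(X,\RR)$. It contains the transcendental lattice $T(X)$. It lies in the orthogonal complement of the $A_i$, which has signature $(3,3)$, and it is orthogonal to an algebraic class of positive square. Hence $\mathcal W$ has signature $(2,k)$ with $20-\rho(X)\leq k\leq3$.

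The image of $\varphi$ and the $A_i$ span $H_2(X,\QQ)$. So the commutator subgroup of $\cN(\cC,\tau^n\cC')$ has finite index in $Z$. Thus $b_1=8$, and the group is not virtually abelian. For $\rho(X)=17$, it has Hirsch length $13$.
\end{rem}

\section{Further results and examples}

\subsection{K\"ahler manifolds with the same fundamental group}

\begin{prop}\label{prop:rigid}
Suppose that $\rho(X)\leq19$. Let $V$ be a compact K\"ahler manifold whose fundamental group is isomorphic to a finite index subgroup of one of the groups of Theorem \ref{thm:main}. Then the Albanese torus of $V$ has dimension $4$, and the image of $V$ in it is a surface which is Lagrangian for a holomorphic symplectic form.
\end{prop}

\begin{proof}
One has $b_1(V)=8$. The kernel $\mathcal K$ of $\wedge^2H^1(V,\RR)\to H^2(V,\RR)$ is a sub-Hodge structure. It can be computed in the cohomology of $\pi_1(V)$, where it is dual to the commutator \eqref{eq:comm}. So it consists of the alternating forms $\varphi^*h\oplus(-\varphi'^*h)$ with $h\in\mathcal W$. On $\mathcal W\otimes\CC$, the maps $\varphi^*$ and $\varphi'^*$ are injective and multiply the intersection form by $2$. Thus the element attached to $h\neq0$ has rank $8$ if $h^2\neq0$, and rank $4$ if $h^2=0$. In particular $\mathcal K\otimes\CC$ has no element of rank $2$. It follows that the Albanese image has dimension at least $2$.

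Suppose that $\mathcal K$ is of type $(1,1)$. By Remark \ref{rem:inv}, $\mathcal W$ is indefinite, so $\mathcal K$ has a real element of rank $4$. This gives independent holomorphic $1$-forms $\eta_1,\eta_2$ such that $\eta_1\wedge\bar\eta_1\pm\eta_2\wedge\bar\eta_2$ is exact. Multiply by $\eta_1\wedge\bar\eta_1$ and by a power of the K\"ahler form, and integrate. One obtains $\eta_1\wedge\eta_2=0$ on $V$. This is an element of rank $2$, a contradiction.

So $\mathcal K\otimes\CC$ contains a non-zero element of type $(2,0)$. It has rank $4$, hence it is a symplectic form on the Albanese torus. The image of $V$ is isotropic for this form, so it is a Lagrangian surface.
\end{proof}

\subsection{An example where the group is not nilpotent}

Let $B$ be the Jacobian of a genus $2$ curve, with a symmetric theta divisor $\Theta$. Let $\cC$ and $\cC'$ be the nodes and the tropes of its Kummer quartic. Classically, the Gauss map contracts the tropes, and it sends $\pm x$ to the point $\pm a$ of the dual quartic such that $x+a$ and $x-a$ lie on $\Theta$. So $S(\cC,\cC')$ is birational to
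\[
\{(x,a)\in B\times B\mid x+a\in\Theta,\ x-a\in\Theta\}.
\]
This is an \'etale cover of degree $16$ of $\Theta\times\Theta$. Its fundamental group has finite index in a product of two surface groups. So the surjection of Corollary \ref{cor:quotient} is not always injective.

\subsection{Other pairs of configurations}

We do not know whether that surjection is an isomorphism as soon as all the numbers $A_iA_j'$ are large. The Hodge index theorem shows at least that a counterexample cannot be detected by covers of small degree.

\begin{prop}
Suppose that $\cC$ and $\cC'$ meet transversally. Let $S'\to S(\cC,\cC')$ be a connected \'etale cover such that $p:S'\to X$ is Galois of degree $d$. If $d<A_iA_j'$ for all $i,j$, then $S'$ is defined by a quotient of $\cN(\cC,\cC')$.
\end{prop}

\begin{proof}
Let $C,C'\subset S'$ be irreducible curves over $A_i,A_j'$, of degrees $k,k'$. Then $C^2=-k$, and the average of $C$ under the Galois group is $\frac kdp^*A_i$. The difference $C_0=C-\frac kdp^*A_i$ is orthogonal to all invariant classes. So it lies in a negative definite space, and $C_0^2\geq-k$. The same holds for $C'$. The Cauchy--Schwarz inequality gives
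\[
CC'=\frac{kk'}{d}A_iA_j'+C_0C_0'\geq\frac{kk'}{d}A_iA_j'-\sqrt{kk'}>0 .
\]
The stabilizer of a common point of $C$ and $C'$ is $(\ZZ/2\ZZ)^2$. Hence the involutions fixing $C$ and $C'$ pointwise commute. These involutions are the images of the meridians, so we conclude by Corollary \ref{cor:quotient}.
\end{proof}

\section*{Appendix}

\subsection*{Why every Kummer surface has a suitable fibration}

We use the following standard facts (see \cite{Hu}). A primitive isotropic vector $f\in\NS(X)$ is, up to sign and reflections, the fibre class of an elliptic fibration. The root system of $f^\perp/\ZZ f$ gives the reducible fibres, and its corank is the rank of the group of translations.

For $X=\Km(B)$ one has $T(X)\simeq T(B)(2)$. The surface $B$ is simple if and only if $\NS(B)$ is anisotropic. By Witt's theorem, this only depends on $T(X)$. In this Appendix, $U$ denotes the hyperbolic plane, and $A_k,D_k,E_k$ denote the negative definite root lattices.

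\begin{lem}\label{lem:fibration}
Every Kummer surface $X=\Km(B)$ has a non-isotrivial elliptic fibration with a translation of infinite order.
\end{lem}

\begin{proof}
\emph{Case when $B$ is simple.} By \cite[Theorem 1]{N3}, if $\rho(X)\geq17$ and all the elliptic fibrations of $X$ have finite groups of translations, then $\NS(X)$ is $U\oplus E_8\oplus E_7$, $U\oplus E_8^2$ or $U\oplus E_8^2\oplus A_1$. These lattices have discriminant at most $2$, whereas $T(B)(2)$ has discriminant divisible by $4$. So some fibration has a translation of infinite order. Suppose that it is isotrivial.

If $j\neq0,1728$, it has four fibres of type $I_0^*$, and these contain a Nikulin configuration. The fibre class gives an isotropic class on the associated abelian surface. So $B$ is not simple, a contradiction.

If $j=0$ or $1728$, the Jacobian K3 surface has a purely non-symplectic automorphism of order $3$ or $4$. Its transcendental lattice is rationally isometric to $T(X)$. So $T(X)\otimes\QQ$ is a Hermitian space over an imaginary quadratic field, and $T(X)$ has rank $2$ or $4$. In rank $2$, $B$ is isogenous to the square of an elliptic curve. In rank $4$, the determinant of $T(X)$ is a square, so the binary lattice $\NS(B)$ is isotropic. Both are contradictions.

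\emph{Case when $B$ is not simple.} By \cite[Corollary 1.13.3]{N2}, an even indefinite lattice whose rank exceeds the length of its discriminant group by at least $2$ is determined by its signature and its discriminant form. This applies to $\NS(X)$. Let $D_{16}^+$ be the even unimodular lattice generated by $D_{16}$ and $v=(\frac12,\dots,\frac12)$.

If $\rho(X)=20$, then $\NS(X)\simeq U\oplus T(B)(-2)\oplus D_{16}^+$, and we take $f\in U$. If $\rho(X)=19$, then $\NS(X)\simeq T(B)(-2)\oplus D_{16}^+$. Here $T(B)$ is isotropic because $\NS(B)$ is, and we take $f$ in the first summand. In both cases $f^\perp/\ZZ f$ is the sum of $D_{16}^+$ and a non-zero lattice without roots. We get a fibre of type $I_{12}^*$ and a translation of infinite order.

If $\rho(X)=18$, then $T(B)$ is in the genus of $U\oplus\NS(B)(-1)$. The lattice $Q=\{x\in D_{16}^+\mid xv\text{ is even}\}$ has the discriminant form of $U(2)$. Hence $\NS(X)\simeq\NS(B)(2)\oplus Q$. For $f$ in the first summand, $f^\perp/\ZZ f=Q$ has rank $16$ and root system $A_{15}$. We get a fibre of type $I_{16}$ and a translation of infinite order.
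\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
Let $\mathcal F$ be the set of fibre classes of the fibrations as in Lemma \ref{lem:fibration}. It is non-empty and stable under $\mathrm{Aut}(X)$. For $F\in\mathcal F$ one has $F\cC>0$: otherwise the general fibres would lift to elliptic curves in $B$, and the fibration would be isotrivial. The group $B[2]$ acts on $X$ and permutes the curves of $\cC$ transitively. So each of these curves has positive intersection with some element of $\mathcal F$. The same holds for $\cC'$.

Choose $F_2\in\mathcal F$ which has positive intersection with as many curves of $\cC\cup\cC'$ as possible. Suppose that $F_2C_0=0$ for one of these curves, and choose $F_1\in\mathcal F$ with $F_1C_0>0$. Then $F_1F_2>0$. Let $\tau_1$ be a translation of infinite order for $F_1$ which preserves every component of every fibre.

Let $C$ be a curve of $\cC\cup\cC'$. If $F_1C=0$, then $C\cdot\tau_1^kF_2=CF_2$. If $F_1C>0$, then $C\cdot\tau_1^kF_2>0$ for $k$ large, by Lemma \ref{lem:growth}. So $\tau_1^kF_2$ meets more of the curves than $F_2$ does, a contradiction. Hence $\cC$ and $\cC'$ are horizontal for $F_2$.
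\end{proof}

\end{document}
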